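\documentclass[12pt,reqno]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmm}{Main Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cn}{{\C^n}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\fta}{F^2_\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wick}{\mathbin{\#}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Toeplitz products with pluriharmonic symbols]
{Products of Toeplitz operators with\\ pluriharmonic symbols on the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be nonzero functions in the Fock space $\fta$ of $\cn$, and let
$u_1,\dots,u_N$ be nonzero pluriharmonic functions of growth at most
$\exp(\sigma_jr^2/\log r)$ on polydiscs of radius $r$. If
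$\sum\sigma_j<(2+\sqrt2)\pi\alpha/8$, we show that $T_fT_{u_1}\cdots T_{u_N}T_{\ov g}$ is
bounded exactly when every symbol is a linear combination of $e^\ell$ and $\ov{e^\ell}$
for a linear form $\ell$, and these forms add up to zero. For $T_{u_1}\cdots T_{u_N}$
the same holds if $\sum\sigma_j<\pi\alpha/2$. Both constants are sharp, and both
statements fail at the endpoint. The case $N=0$ is a theorem of Cho, Park, and Zhu.
\end{abstract}

\maketitle

\section{Introduction}

For $z,w\in\cn$ put $z\cdot w=\sum z_lw_l$ and $|z|^2=z\cdot\ov z$. Fix $\alpha>0$ and let
$$d\lambda_\alpha(z)=(\alpha/\pi)^ne^{-\alpha|z|^2}\,dv(z),$$
where $dv$ is Lebesgue measure. The entire functions in $L^2(\cn,d\lambda_\alpha)$ form the
Fock space $\fta$, with reproducing kernel $K_w(z)=e^{\alpha z\cdot\ov w}$. The Toeplitz
operator with symbol $u$ is given by
$$T_uh(z)=\int_\cn u(w)h(w)e^{\alpha z\cdot\ov w}\,d\lambda_\alpha(w)$$
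whenever the integral converges absolutely. See \cite{Z} for background.

A function on $\cn$ is pluriharmonic if it is the sum of an entire function and the
conjugate of another one. We measure its growth by
$$\sigma(u)=\limsup_{r\to\infty}\frac{\log r}{r^2}\,
\log^+\max\{|u(z)|:|z_1|,\dots,|z_n|\le r\}.$$
For instance, $\sigma(u)=0$ if $u$ has order less than $2$.

Let $\A$ be the Fr\'echet space of entire functions $h$ with
$\sup|h(z)|e^{-\e|z|^2}<\infty$ for every $\e>0$, in any number of variables. If
$\sigma(u)<\infty$, then $T_u$ maps $\A$ into itself. If $f,g\in\fta$, then
$T_{\ov g}K_w=\ov{g(w)}K_w$, and $T_f$ acts on $\A$ as multiplication by $f$. So when all
$\sigma(u_j)$ are finite, the product
$$T=T_fT_{u_1}\cdots T_{u_N}T_{\ov g}$$
is defined on the span of the kernel functions. In this article we determine when it extends
to a bounded operator on $\fta$.

Sarason \cite{S} asked this question for $T_fT_{\ov g}$ on the Hardy and Bergman spaces,
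where his conjectured answer turned out to be false \cite{N,APR}. On the Fock space, Cho,
Park, and Zhu \cite{CPZ} proved that a nonzero product $T_fT_{\ov g}$ is bounded if and only
if $f=e^q$ and $g=ce^{-q}$ with $q$ linear. Their theorem has been carried over to the
weights $e^{-|z|^{2m}}$ \cite{BYZ} and to polyanalytic Fock spaces \cite{C}, and Hankel
products are considered in \cite{MYZZ}. The argument of \cite{CPZ} starts from the fact that
the Berezin transform of $T_fT_{\ov g}$ is $f\ov g$. This is lost as soon as an
antiholomorphic symbol stands to the left of a holomorphic one. The work on pluriharmonic
symbols known to us concerns algebraic questions: commutativity \cite{BCK}, Brown--Halmos
theorems \cite{Q}, and zero products of finitely many factors of exponential type on $\C$
\cite{LQH}.

Our result allows any number of factors in any order.

\begin{thmm}
Let $N\ge0$, let $f,g\in\fta$, and let $u_1,\dots,u_N$ be pluriharmonic on $\cn$, none of
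these functions being identically zero. Assume one of the conditions
\begin{enumerate}
\item[(A)] $\sigma(u_1)+\dots+\sigma(u_N)<\frac{2+\sqrt2}8\,\pi\alpha$,
\item[(B)] $\sigma(f)+\sigma(u_1)+\dots+\sigma(u_N)+\sigma(g)<\frac12\,\pi\alpha$.
\end{enumerate}
Then $T_fT_{u_1}\cdots T_{u_N}T_{\ov g}$ is bounded on $\fta$ if and only if there are
complex linear forms $\ell_j$ and constants $a,b,a_j,b_j$ such that
\begin{equation}\label{form}
f=ae^{\ell_0},\quad u_j=a_je^{\ell_j}+b_j\ov{e^{\ell_j}},\quad g=be^{\ell_{N+1}},
\quad \ell_0+\dots+\ell_{N+1}=0.
\end{equation}
In every dimension, and already for $N=2$, this becomes false if $<$ is replaced by $\le$
in either {\rm(A)} or {\rm(B)}.
\end{thmm}

For $N=0$ condition (A) is empty and we recover the theorem of \cite{CPZ}. For $f=g=1$ we
deduce that, below the threshold $\pi\alpha/2$, the product $T_{u_1}\cdots T_{u_N}$ is
bounded exactly when the function $u_1\cdots u_N$ is. A bounded product as in the theorem is
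never compact. At the threshold, on the other hand, there are entire functions $f$ and $g$ on
$\C$ with infinitely many zeros and $\sigma(f)=\sigma(g)=\pi\alpha/4$ for which
$T_{\ov g}T_f$ is Hilbert--Schmidt.

The basic tool is a lower bound for the Wick product of two entire functions. It rests on a
noncommutative version of the norm identity of Newman and Shapiro \cite{NS}. A different Fock
norm identity is used in \cite{LQH} to cancel a harmonic factor from a zero product. The Wick
calculus itself goes back to Berezin \cite{B}, and our examples are canonical products of
Lindel\"of's type \cite{L}.

\section{Proof of Main Result}

A dilation reduces everything to $\alpha=1$, and we write $d\lambda=d\lambda_1$. Constants
$C$ may depend on the functions involved. A quadratic form $q$ is a homogeneous holomorphic
polynomial of degree two, or zero. For $a\in\cn$ let $W_a$ be the Weyl unitary
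$$W_ah(z)=h(z-a)e^{z\cdot\ov a-|a|^2/2}.$$
We first dispose of the easy direction, which follows \cite[Lemma 1]{CPZ}.

\begin{lem}\label{easy}
If \eqref{form} holds, then $T$ is a finite linear combination of Weyl unitaries.
\end{lem}

\begin{proof}
If $\ell(z)=z\cdot\ov a$, then $T_{e^\ell}$ is multiplication by $e^\ell$ and
$T_{\ov{e^\ell}}h(z)=h(z+a)$. Expand the product. Since the $\ell_j$ add up to zero, each
term has the form $h\mapsto ce^{z\cdot\ov a}h(z-a)$.
\end{proof}

We write points of $\C^{2n}$ as $Z=(z,w)$, and we put $\tilde z=(z,\ov z)$ and
$h^*(w)=\ov{h(\ov w)}$. For $F\in\A$ and $a,b\in\cn$ we have
\begin{equation}\label{shift}
\int F(s,\ov s)\,d\lambda(s)
=\int F(s+b,\ov s+a)e^{-a\cdot b-a\cdot s-b\cdot\ov s}\,d\lambda(s),
\end{equation}
because the right side is entire in $(a,b)$ and equals the left side when $a=\ov b$. The
Wick product of $A,B\in\A$ is
$$(A\wick B)(z,w)=\int A(z,w+\ov s)B(z+s,w)\,d\lambda(s).$$
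It is continuous on $\A$ and commutes with simultaneous translation of $A$ and $B$. Let
$E_\xi(Z)=e^{\xi\cdot Z}$. For $\xi=(a,b)$ and $\xi'=(a',b')$, formula \eqref{shift} gives
\begin{equation}\label{exp}
(E_\xi A)\wick(E_{\xi'}B)
=e^{b\cdot a'}E_{\xi+\xi'}\,\big[A(z,w+a')\wick B(z+b,w)\big].
\end{equation}
The $E_\xi$ span a dense subspace of $\A$, so the Wick product is associative.

Write $u_j=f_j+\ov{g_j}$ and $U_j(z,w)=f_j(z)+g_j^*(w)$. For every $\rho>1$,
$$f_j(z)-f_j(0)=\frac1{2\pi}\int_0^{2\pi}
\frac{u_j(\rho e^{i\theta}z)}{\rho e^{i\theta}-1}\,d\theta.$$
Hence $f_j$, $g_j$, and their derivatives all have $\sigma\le\sigma(u_j)$, and $U_j\in\A$.
By \eqref{shift}, $T_{u_j}$ sends $e^{z\cdot w}B(z,w)$, as a function of $z$, to
$e^{z\cdot w}(U_j\wick B)(z,w)$. Therefore
$$TK_{\ov w}(z)=e^{z\cdot w}S(z,w),\qquad
S(z,w)=f(z)g^*(w)\,(U_1\wick\cdots\wick U_N)(z,w).$$
If $T$ is bounded, then
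\begin{equation}\label{bound}
|S(z,w)|\le Ce^{|z-\ov w|^2/2}.
\end{equation}
This is the only consequence of boundedness that we use.

The next lemma limits the cancellation in a Wick product. For $X\in\C^{2n}$ put
$$\|A\|_X=\sup_Z|A(X+Z)|e^{-|Z|^2/40}.$$

\begin{lem}\label{key}
There is a constant $C$, depending only on $n$, such that
$$|A(X)B(X)|^2\le C\,\|A\wick B\|_X\|A\|_X\|B\|_X$$
for all $A,B\in\A$ and $X\in\C^{2n}$. In particular, $A\wick B\ne0$ if $A\ne0$ and $B\ne0$.
\end{lem}

\begin{proof}
We may assume that $X=0$ and that $A=\sum c_\xi E_\xi$ and $B$ are finite sums of
exponentials. Let $\mathcal H$ be the Fock space on $\C^{2n}$ of the probability measure
proportional to $e^{-|z|^2/2-2|w|^2/5}$. For $\xi=(a,b)$, the operator
$L_\xi B=E_\xi\wick B$ and its formal adjoint in $\mathcal H$ are
$$L_\xi B=e^{a\cdot z+b\cdot w}B(z+b,w),\qquad
L_\xi^*B=e^{\ov b\cdot z/2}B(z+2\ov a,w+\tfrac52\ov b).$$
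It follows that $L_\eta^*L_\xi=e^{2\xi\cdot\ov\eta}L_\xi L_\eta^*$.

Let $F(Y,Z)=(A(Y+\cdot)\wick B)(Z)$, and for $t>0$ put
$$\Theta(t)=\int_{\C^{2n}}\|F(Y,\cdot)\|_{\mathcal H}^2\,d\lambda_{1/t}(Y).$$
Also put $\Theta(0)=\|A\wick B\|^2_{\mathcal H}$. Then for $t\ge0$,
\begin{align*}
\Theta(t)&=\sum_{\xi,\eta}c_\xi\ov{c_\eta}\,e^{t\xi\cdot\ov\eta}
\langle L_\xi B,L_\eta B\rangle
=\sum_{\xi,\eta}c_\xi\ov{c_\eta}\,e^{(t+2)\xi\cdot\ov\eta}
\langle L_\eta^*B,L_\xi^*B\rangle\\
&=\sum_\gamma\frac{(t+2)^{|\gamma|}}{\gamma!}
\Big\|\sum_\eta\ov{c_\eta}\,\ov\eta^{\,\gamma}L_\eta^*B\Big\|_{\mathcal H}^2,
\end{align*}
where $\gamma$ runs over all multi-indices. Since $4^2=2\cdot8$, the Cauchy--Schwarz
inequality gives $\Theta(2)^2\le\Theta(0)\Theta(6)$.

Clearly $\Theta(0)\le C\|A\wick B\|_0^2$. The definition of the Wick product gives
$$|F(Y,Z)|\le C\|A\|_0\|B\|_0\,e^{(3|Y|^2+5|Z|^2)/40},$$
so $\Theta(6)\le C\|A\|_0^2\|B\|_0^2$. Finally, one checks on exponentials that
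$$A(0)B(0)=\int F(-\tilde s,(s,0))\,d\lambda(s).$$
By the pointwise estimate for Fock spaces, the integrand is at most
$\Theta(2)^{1/2}e^{3|s|^2/4}$ in modulus. Thus $|A(0)B(0)|^2\le C\Theta(2)$, and the lemma
follows.
\end{proof}

To apply Lemma~\ref{key} we must compare $\|A\|_X$ with $|A(X)|$. A \emph{gauge} is a
nondecreasing function $\omega:[1,\infty)\to[1,\infty)$ such that $\omega(r)/r$ is
nonincreasing and tends to $0$. It \emph{dominates} an entire function $A$ if
$\log|A(Z)|\le Cr\omega(r)$ whenever $|Z|\le r$ and $r\ge1$. If $\omega$ dominates $A$ and
$B$, it dominates $A\wick B$. The \emph{standard gauge}, equal to $r/\log r$ for $r\ge e$
and constant before that, dominates every $U_j$.

Let $\Omega_R$ be the cube $|\re z_l|,|\im z_l|\le R$ in $\cn$. An inequality involving a
constant $C$ holds \emph{for most} $z\in\Omega_R$ if, for each $\eta>0$, there is a $C$ such
that for all large $R$ it fails only on a subset of $\Omega_R$ of relative measure at most
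$\eta$.

\begin{lem}\label{most}
Let $\omega$ be a gauge.
\begin{enumerate}
\item[(a)] If $\omega$ dominates $A$ and $A(0)\ne0$, then for most $z\in\Omega_R$,
$$\|A\|_{\tilde z}\le e^{C\omega(R)^2}|A(\tilde z)|,\qquad
\max_{|Z|\le1}|A(\tilde z+Z)|\le e^{C\omega(R)}|A(\tilde z)|.$$
\item[(b)] Let $p\in\{1,2\}$, and let $H$ be entire on $\cn$ with $\log^+|H|=O(1+|z|^2)$. If
$\log|H(z)|\le C\omega(R)^p$ for most $z\in\Omega_R$, then this holds for all
$z\in\Omega_R$, with another constant.
\end{enumerate}
\end{lem}

\begin{proof}
(a) First let $\phi\le0$ be the logarithm of the modulus of a holomorphic function in the
disc $|\zeta|<8$ of $\C$. We claim that for $|\tau|\le1$,
\begin{equation}\label{one}
\int_{-1}^1|\phi(x+\tau)|\,dx\le C|\phi(0)|,
\end{equation}
and that, if $\tau$ is not real,
\begin{equation}\label{half}
\int_{-1}^1|\phi(x+\tau)-\phi(x)|^{1/2}\,dx\le C|\tau\phi(0)|^{1/2},
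\end{equation}
with absolute constants. By the Poisson--Jensen formula,
$$\phi(\zeta)=h(\zeta)+\int\log|\zeta-a|\,d\mu(a),$$
where $\mu$ counts the zeros in $|a|\le4$, and where $\|\mu\|$ and the values of $|h|$ and
$|\nabla h|$ on $|\zeta|\le3$ are at most $C|\phi(0)|$. This gives \eqref{one}. Moreover,
$$\phi(x+\tau)-\phi(x)=\re\Big(\tau\int\frac{d\nu(a)}{x-a}\Big)+O(|\tau\phi(0)|),$$
where $\nu$ is the average of the translates of $\mu$ by $-s\tau$, $0\le s\le1$. Sweeping
the parts of $\nu$ in the two half-planes onto $\R$ expresses the last integral through
boundary values of Cauchy integrals of $L^1$ functions of total norm $\|\mu\|$. So
Kolmogorov's weak type inequality yields \eqref{half}.

Now choose linear coordinates on $\C^{2n}$ in which the points $\tilde z$ form $\R^{2n}$,
and apply the claim to $\log|A(RZ)|-CR\omega(R)$, one variable at a time. Write $\omega$
for $\omega(R)$ and $\mathbb E$ for the mean over $z\in\Omega_R$. Iterating \eqref{one}
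gives $\mathbb E\,|\log|A(\tilde z)||\le CR\omega$. A telescoping sum, with \eqref{half} in
the variable that moves and \eqref{one} in the others, gives
$$\mathbb E\,\big|\log|A(\tilde z+Z)/A(\tilde z)|\big|^{1/2}\le C(|Z|\omega)^{1/2}
\qquad\text{for almost all }|Z|\le R.$$

For a nonnegative subharmonic function $v$, the maximum of $v^{1/2}$ on a ball is at most a
constant times its mean on the double ball. This is the Hardy--Littlewood inequality; the
proof in \cite[\S9]{FS} applies. Hence
$$D_\rho(z)=\max_{|Z|\le\rho}\log^+|A(\tilde z+Z)/A(\tilde z)|$$
satisfies $\mathbb E\,D_\rho^{1/2}\le C(\rho\omega)^{1/2}$ for $\rho\le R/2$. Taking $\rho=1$
proves the second inequality in (a).

Let $K$ be large. By Chebyshev's inequality, outside a set of relative measure $CK^{-1/2}$
we have $\log|A(\tilde z)|\ge-KR\omega$ and $D_\rho(z)\le\rho^2/160$ for all
$\rho=2^iK\omega\le R/2$, $i\ge0$. For such $z$ and large $R$,
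$$\log|A(\tilde z+Z)/A(\tilde z)|\le K^2\omega^2+|Z|^2/40$$
when $|Z|\le R/4$. This also holds when $|Z|\ge R/4$, since $A\in\A$ and
$R\omega=o(R^2)$.

(b) Let $M(R)=\max_{\Omega_R}\log^+|H|$. The sub-mean value inequality on balls of radius
$R$ gives $M(R)\le C_\eta\omega(2R)^p+c_n\eta M(2R)$ for large $R$. Choose $c_n\eta\le1/8$
and iterate, using $\omega(2R)\le2\omega(R)$ and $M(R)=O(R^2)$.
\end{proof}

We also need a form of Hadamard's factorization. Note first that \emph{a function in $\A$
with Gaussian decay on an open cone is zero}, because the spherical means of the logarithm of
its modulus tend to $-\infty$. From now on $m(R)=R^2/\log^2R$, and for a gauge with
$\omega(r)=O(r/\log r)$ we put
$$\hat\omega(r)=1+\int_1^\infty\frac{\omega(\rho)^2}{\rho^2}\min(1,r/\rho)\,d\rho.$$
Then $\hat\omega(r)=O(r/\log r)$ as well.

\begin{lem}\label{had}
Let $\omega$ be such a gauge. Suppose that $H$ is entire on $\cn$, $H(0)\ne0$, and
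$\log|H(z)|\le C\omega(r)^2$ for $|z|\le r$, $r\ge1$. Let $h$ be an entire divisor of $H$
with $\log^+|h|=O(1+|z|^2)$.
\begin{enumerate}
\item[(a)] There is a quadratic form $q$ such that
$\log|h(z)|\le\re q(z)+Cr\hat\omega(r)$ for $|z|\le r$. If $h\in\A$, then $q=0$.
\item[(b)] If $h\in\A$, there are quadratic forms $q_R$, $R\ge3$, with coefficients
$O(1/\log R)$, such that for every $K$,
\begin{equation}\label{qR}
\log|h(z)|\le\re q_R(z)+C_Km(R),\qquad|z|\le KR.
\end{equation}
If $n=1$, one may take $q_R(z)=-\frac12z^2\sum_{|a|>R}a^{-2}$, the sum being over the zeros
of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
By Jensen's formula, the Riesz measure $\mu$ of $\log|h|$ on $\R^{2n}$ vanishes near $0$
and satisfies $\mu(|y|\le r)\le Cr^{2n-2}\omega(r)^2$. For $p=1,2$ let $k_p(z,y)$ be the
Newtonian kernel (logarithmic if $n=1$) minus its Taylor polynomial of degree $p$ at $z=0$.
By \cite[Chapter 4]{HK},
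$$k_p(z,y)\le\frac{C|z|^{p+1}}{|y|^{2n-2+p}(|z|+|y|)},\qquad
\log|h(z)|=P(z)+\int k_1(z,y)\,d\mu(y),$$
where $P$ is a harmonic polynomial of degree at most $2$. The integral is at most
$Cr\hat\omega(r)=o(r^2)$ for $|z|\le r$. The quadratic part of $P$ is $\re q$ plus a
Hermitian form of trace zero. Averaging $\log|h|$ over the circles $e^{i\theta}z$ shows that
this Hermitian form is nonnegative, hence zero. If $q\ne0$, then $h$ has Gaussian decay on a
cone, so $h\notin\A$. This proves (a).

For (b), let $P_R(z)=\int_{|y|>R}(k_1-k_2)(z,y)\,d\mu(y)$. This is a homogeneous harmonic
polynomial of degree two with coefficients $O(1/\log R)$. The estimates for $k_1$ on
$|y|\le R$ and for $k_2$ on $|y|>R$ give $\log|h|\le P_R+C_Km(R)$ on $|z|\le KR$. Averaging
over circles, the Hermitian part of $P_R$ is at least $-C|z|^2/\log^2R$. It has trace zero,
so its coefficients are $O(1/\log^2R)$ and it can be dropped.
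\end{proof}

By the sub-mean value inequality, \eqref{qR} implies that, uniformly for bounded $\zeta$,
\begin{equation}\label{fourier}
\int_0^{2\pi}\big|\log|h(Re^{i\theta}\zeta)|-R^2\re(e^{2i\theta}q_R(\zeta))\big|\,d\theta
=O(m(R)).
\end{equation}
In particular, \eqref{qR} determines $q_R$ up to $O(1/\log^2R)$.

We return to the product $T$, assuming only that $\sigma(u_j)<\infty$ for $1\le j\le N$. Put
$u_0=f$ and $u_{N+1}=\ov g$. Each $u_j$ is holomorphic, antiholomorphic, or \emph{mixed},
meaning that $f_j$ and $g_j$ are both nonconstant. Constants count as holomorphic, except
that $u_{N+1}$ always counts as antiholomorphic. The \emph{components} of $u_j$ are $u_j$
itself in the first case, $\ov{u_j}$ in the second, and the nonzero first order partial
derivatives of $f_j$ and $g_j$ in the third. The letter $H$ will denote any product
$h_0h_1\cdots h_{N+1}$ in which $h_j$ is a component of $u_j$.

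Conditions \eqref{form} and \eqref{bound}, the numbers $\sigma(u_j)$, and the bounds
$\log^+|f|,\log^+|g|=O(1+|z|^2)$ all survive a common translation of the symbols. We may
therefore assume that no component, no $U_j$, and none of the functions
$S_j=U_1\wick\cdots\wick U_j$ vanishes at the origin. Consider the following property.
\begin{enumerate}
\item[(P)] For every gauge $\omega$ dominating $U_1,\dots,U_N$, and for most $z\in\Omega_R$,
\begin{equation}\label{star}
|f(z)g(z)|\prod_{j=1}^N\|U_j\|_{\tilde z}\le e^{C\omega(R)^2}.
\end{equation}
\end{enumerate}
Cauchy's estimate gives $|h_j(z)|\le C\|U_j\|_{\tilde z}$. So by Lemma~\ref{most}(b),
property (P) implies
\begin{equation}\label{H}
\log|H(z)|\le C\omega(r)^2,\qquad|z|\le r.
\end{equation}

\begin{lem}\label{crude}
If \eqref{bound} holds, then {\rm(P)} holds, and $\sigma(f)$ and $\sigma(g)$ are finite.
\end{lem}

\begin{proof}
Apply Lemma~\ref{most}(a) to all $U_j$ and $S_j$. Lemma~\ref{key} then shows that
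$|S_{j-1}(\tilde z)U_j(\tilde z)|\le e^{C\omega(R)^2}|S_j(\tilde z)|$ for most $z$. Since
$S(\tilde z)$ is bounded, induction gives \eqref{star}.

Use \eqref{H} and Lemma~\ref{had}(a) with the standard gauge. There are quadratic forms $q$
and $q'$ such that $\sigma(fe^{-q})$ and $\sigma(ge^{-q'})$ are finite. So
$S(z,w)e^{-q(z)-q'^*(w)}$ is a nonzero function in $\A$, and by \eqref{bound} it is at most
$Ce^{\Phi}$ in modulus, where
$$\Phi=\tfrac12|z-\ov w|^2-\re q(z)-\re q'(\ov w).$$
It cannot have Gaussian decay on a cone, so $\Phi\ge0$. Taking $\ov w=z$ gives $q'=-q$. Then
$\Phi$ vanishes where $\ov w=z$, hence so does its gradient, and $q=0$.
\end{proof}

This already settles the case of slow growth.

\begin{lem}\label{slow}
If $f,g\in\A$, $\sigma(u_1)=\dots=\sigma(u_N)=0$, and {\rm(P)} holds, then \eqref{form}
holds.
\end{lem}

\begin{proof}
Let $M(\rho)$ be the largest of $\rho$ and the numbers $\max_{|Z|\le\rho}\log|U_j(Z)|$,
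$1\le j\le N$. Put
$$\omega(r)=\sup_{\rho\ge1}\frac{M(\rho)}\rho\min(1,r/\rho).$$
This is a gauge dominating every $U_j$, and $\omega(r)=o(r/\log r)$. By \eqref{H} and
Lemma~\ref{had}(a), applied to all components, $M(r)\le Cr\hat\omega(r)$. As $\hat\omega$
increases and $\hat\omega(r)/r$ decreases, we get $\omega\le C\hat\omega$.

We show that $\omega$ is bounded. Let $t=\log r$ and $\beta=r\hat\omega'/\hat\omega\in(0,1)$.
Since $\hat\omega''=-\omega^2/r^3$,
$$\frac{d\beta}{dt}=\beta(1-\beta)-\frac{\omega^2}{r\hat\omega}=\beta(1-\beta)-o(1/t).$$
For large $t$, the function $\beta$ can cross the level $1/2$ only upwards. If $\beta>1/2$
eventually, the equation gives $1-\beta=o(1/t)$. Since the $t$-derivative of
$\log(\hat\omega/r)$ is $\beta-1$, this forces $\hat\omega/r\ge ct^{-1/2}$, contrary to
$\hat\omega=O(r/\log r)$. Hence $\beta\le1/2$ eventually, and $\omega=O(r^{1/2})$. Inserting
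this in the definition of $\hat\omega$ gives $\omega=O(\log r)$, and inserting once more
gives $\omega=O(1)$.

By \eqref{H} and Liouville's theorem, every $H$ is a nonzero constant. So the components are
zero-free functions in $\A$, and the components of any one $u_j$ are proportional. They are
therefore multiples of $e^{\ell_j}$, with linear forms $\ell_j$ whose sum is zero. This proves
\eqref{form} except for mixed $u_j$.

Let $u_j$ be mixed. By \eqref{star}, $|u_j|\le C|e^{\ell_j}|$ on three quarters of every
large cube $\Omega_R$. If $\ell_j=0$, then $u_j$ is affine and nonconstant, which is
impossible. So $u_j=a_je^{\ell_j}+b_j\ov{e^{\ell_j}}+c$ with $\ell_j\ne0$, and the same bound
forces $c=0$.
\end{proof}

It remains to show that (A) or (B), together with \eqref{bound}, forces $\sigma(u_j)=0$.
This is where the constants come in. We shall use two standard facts
\cite[Theorems 3.2.12 and 3.2.13]{H}. A sequence of plurisubharmonic functions $v_k$ that is
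locally uniformly bounded above has a subsequence that tends to $-\infty$ locally uniformly,
or converges in $L^1_{\rm loc}$ and almost everywhere to a plurisubharmonic function $V$. In
the second case we have Hartogs' lemma: $\limsup\max_K(v_k-\chi)\le\max_K(V-\chi)$ for
compact $K$ and continuous $\chi$.

Fix numbers $\omega_k\to\infty$ and a nonzero vector $v\in\C^{2n}$. A sequence $A_k\in\A$ is
\emph{tame} if
$$\omega_k^{-2}\log|A_k(\omega_kZ)|\le C+C|Z|+\e_k|Z|^2,\qquad\e_k\to0.$$
We pass to subsequences freely, and call the limit $V$ of the left side the \emph{profile}
of $A_k$. A \emph{far cone} is a set $\{tv+Z:t>t_0,\ |Z|<\eta t\}$ with $t_0,\eta>0$. If
$V=c+\re\xi\cdot Z$ on a far cone, with $c\in\R$, we call this function the \emph{leading
term} of $A_k$.

\begin{lem}\label{lead}
Let $A_k$ and $B_k$ be tame, with leading terms $c+\re\xi\cdot Z$ and $c'+\re\xi'\cdot Z$,
where $\xi=(a,b)$ and $\xi'=(a',b')$. Then $A_k\wick B_k$ is tame, with leading term
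$$c+c'+\re b\cdot a'+\re(\xi+\xi')\cdot Z.$$
\end{lem}

\begin{proof}
Tameness follows from the integral defining the Wick product. Factor out
$e^{c\omega_k^2}E_{\omega_k\xi}$ and $e^{c'\omega_k^2}E_{\omega_k\xi'}$ and use \eqref{exp}.
This reduces us to the case where both leading terms are zero.

Let $Z$ lie in a narrow and distant far cone. Then the profiles of $A_k$ and $B_k$ vanish on
a ball about $Z$ of radius $\eta|Z|$, with $\eta>0$ fixed. On this ball we use Hartogs'
lemma. Off the ball, the Gaussian factors in $d\lambda$ and in $\|\cdot\|_X$ outweigh the
tame bounds, because $|Z|$ is large. It follows that the profile $V$ of $A_k\wick B_k$ is at
most $0$ on a far cone, and that for $Z$ in this cone both $\|A_k\|_{\omega_kZ}$ and
$\|B_k\|_{\omega_kZ}$ are at most $e^{o(\omega_k^2)}$.

For almost every such $Z$ we have $|A_kB_k|(\omega_kZ)=e^{o(\omega_k^2)}$. Lemma~\ref{key}
and Hartogs' lemma then give
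$$\max_{Z'}\big(V(Z+Z')-|Z'|^2/40\big)\ge0.$$
For $Z$ in a smaller far cone, the expression being maximized is negative whenever $Z'\ne0$.
Hence $V=0$ almost everywhere, and so everywhere, in that cone.
\end{proof}

Assume \eqref{bound}. By Lemma~\ref{crude}, $U_0=f(z)$ and $U_{N+1}=g^*(w)$ belong to $\A$,
and $S=U_0\wick\cdots\wick U_{N+1}$. By \eqref{H} with the standard gauge, Lemma~\ref{had}(b)
attaches forms $q_R$ to every component. Each $H$ satisfies \eqref{qR} with the zero form, so
the forms of its factors add up to $O(1/\log^2R)$. Thus two components of the same $u_j$ have
the same forms up to $O(1/\log^2R)$. We can therefore choose forms
$$q_{j,R}(z)=z\cdot Q_{j,R}z,\qquad\sum_{j=0}^{N+1}Q_{j,R}=0,$$
with symmetric matrices $Q_{j,R}=O(1/\log R)$ measurable in $R$, such that \eqref{qR} holds
with $q_{j,R}$ for every component of $u_j$.

Put $P_{j,R}=Q_{0,R}+\dots+Q_{j,R}$ and $P_{-1,R}=0$. Let $s_j$ be $-1$, $1$, or $0$
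according as $u_j$ is holomorphic, antiholomorphic, or mixed. Define the Hermitian form
$$G_R(z)=\sum_{j=0}^{N+1}s_j\big(|P_{j,R}z|^2-|P_{j-1,R}z|^2\big).$$
For mixed $u_j$, fix a component $h_j^+$ coming from $f_j$ and a component $h_j^-$ coming
from $g_j$. Otherwise let $h_j^+=h_j^-$ be the only component. Put
$\psi_j=\frac12\log|h_j^+h_j^-|$ and $\psi=\sum_j\psi_j$.

\begin{lem}\label{sharp}
As $R\to\infty$, we have $\psi(R\zeta)\le R^2G_R(\zeta)+o(m(R))$, uniformly for bounded
$\zeta$.
\end{lem}

\begin{proof}
Take any $R_k\to\infty$ and put $\omega_k=R_k/\log R_k$. Along a subsequence,
$(\log R_k)Q_{j,R_k}\to Q_j$, and for every component $h$ of $u_j$ the functions
$$\phi_{h,k}(\zeta)=\omega_k^{-2}\big(\log|h(R_k\zeta)|-\re q_{j,R_k}(R_k\zeta)\big)$$
converge in $L^1_{\rm loc}$ and almost everywhere to a plurisubharmonic function $\phi_h$.
Indeed, they are locally bounded above by \eqref{qR} and tend to $0$ at the origin. Let
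$P_j$ and $G$ be formed from the $Q_j$ as above. By Hartogs' lemma it suffices to prove that
\begin{equation}\label{goal}
\frac12\sum_j\big(\phi_{h_j^+}(\zeta)+\phi_{h_j^-}(\zeta)\big)\le G(\zeta)
\end{equation}
for almost every $\zeta$.

By (P) and Fatou's lemma, for almost every $\zeta$ there is a further subsequence along which
the left side of \eqref{star} at $z_k=R_k\zeta$ is at most $e^{C\omega_k^2}$. Fix such a
$\zeta$ at which, in addition, every $\phi_{h,k}(\zeta)$ tends to the finite value
$\phi_h(\zeta)$. Put $a_j=2Q_j\zeta$ and
$$U_{j,k}=e^{-\re q_{j,R_k}(z_k)}U_j(\tilde z_k+\cdot).$$
Then $U_{0,k}\wick\cdots\wick U_{N+1,k}=S(\tilde z_k+\cdot)$.

For a component $h$ of $u_j$, let $h_k=e^{-\re q_{j,R_k}(z_k)}h(z_k+\cdot)$. Then
$$\omega_k^{-2}\log|h_k(\omega_kz)|=\phi_{h,k}\Big(\zeta+\frac z{\log R_k}\Big)
+2\re\big(z\cdot(\log R_k)Q_{j,R_k}\zeta\big)+\re q_{j,R_k}(z).$$
We use this for $|z|\le\log R_k$, and the bound $\sigma(h)<\infty$ for larger $z$, to see
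that $h_k$ is tame. By Hartogs' lemma and upper semicontinuity, its profile is at most
$\phi_h(\zeta)+\re a_j\cdot z$, with equality at $z=0$. By the maximum principle, equality
holds everywhere. This gives the profile of $U_{j,k}$ when $u_j$ is not mixed.

Let $u_j$ be mixed. Since $|h_k(0)|=e^{O(\omega_k^2)}$ for all components of all the
symbols, our choice of $\zeta$ gives $|U_{j,k}(0)|\le e^{C\omega_k^2}$. Let $c^+$ and $c^-$
be the largest values of $\phi_h(\zeta)$ among the components coming from $f_j$ and from
$g_j$, respectively. Put
$$V_0=\max(c^++\re a_j\cdot z,\ c^-+\re\ov{a_j}\cdot w).$$
Integrating the gradient along segments shows that $U_{j,k}$ is tame and that its profile is
at most $\max(C,V_0)$. By Cauchy's estimate the profile is at least $V_0$. If $a_j=0$, the
profile is bounded above and hence constant.

Choose $y\ne0$ with $\re a_j\cdot y\ne0$ whenever $a_j\ne0$, and let $v=(y,-\ov y)$. Let $J$
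consist of the indices $j$ for which $u_j$ is holomorphic, or mixed with
$\re a_j\cdot y>0$. We have shown that $U_{j,k}$ has leading term
$$c_j+\re a_j\cdot z\quad(j\in J),\qquad c_j+\re\ov{a_j}\cdot w\quad(j\notin J),$$
where $c_j\ge\phi_{h_j^+}(\zeta)$ in the first case and $c_j\ge\phi_{h_j^-}(\zeta)$ in the
second. For mixed $u_j$ with $a_j=0$, both inequalities hold. Let
$a=\sum_{j\in J}a_j=-\sum_{j\notin J}a_j$. By Lemma~\ref{lead}, the profile $V$ of
$S(\tilde z_k+\cdot)$ equals $c+\re a\cdot(z-\ov w)$ on a far cone, where
$$c=\sum_jc_j+\re\sum_{i<j,\ i\notin J,\ j\in J}\ov{a_i}\cdot a_j.$$
Also $V\le|z-\ov w|^2/2$ everywhere, by \eqref{bound}.

Restrict $V-\re a\cdot(z-\ov w)$ to the line $(\ov a,0)+\tau v$, $\tau\in\C$. We obtain a
subharmonic function of $\tau$ that is at most $C(1+|\tau|)$ and equals $c$ for large
positive $\tau$. On the imaginary axis $z-\ov w=\ov a$, so there the function is at most
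$-|a|^2/2$. The Phragm\'en--Lindel\"of principle, first in two quadrants and then in the
right half-plane, gives $c\le-|a|^2/2$.

Put $\Delta_j=|P_j\zeta|^2-|P_{j-1}\zeta|^2$, so that
$4\Delta_j=|a_j|^2+2\re\sum_{i<j}\ov{a_i}\cdot a_j$ and $\sum_j\Delta_j=0$. The inequality
just proved reads
$$\sum_jc_j\le-2\sum_{j\in J}\Delta_j=\sum_{j\notin J}\Delta_j-\sum_{j\in J}\Delta_j.$$
Replacing $y$ by $-y$ moves every mixed index with $a_j\ne0$ to the other side of the
partition. The average of the two inequalities gives \eqref{goal}.
\end{proof}

For $b=(b_0,\dots,b_{N+1})\in\C^{N+2}$ with $\sum b_j=0$, define
$$\|b\|_*=\sup\re\sum_jM_jb_j.$$
Here the supremum is over complex numbers $M_j$ whose convex hull has perimeter $1$, a
segment being counted twice. A convex set of perimeter $1$ lies in a disc of radius $1/4$,
and a common translation of the $M_j$ does not change the sum. So $\|\cdot\|_*$ is a norm
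with
$$\tfrac12\max|b_j|\le\|b\|_*\le\tfrac14\sum|b_j|.$$

\begin{lem}\label{line}
For each $\zeta\in\cn$,
$$\|(q_{j,R}(\zeta))_j\|_*\le\frac1\pi\int_R^\infty G_r(\zeta)\,\frac{dr}r+o(1/\log R).$$
\end{lem}

\begin{proof}
Let $\mu_j$ be the Riesz measure of $\psi_j(\tau\zeta)$ in the plane of
$\tau=re^{i\theta}$, and let $\mu=\sum\mu_j$. By \eqref{H} and Jensen's formula, both
$\mu(|\tau|\le r)$ and $\int|\psi(re^{i\theta}\zeta)|\,d\theta$ are $O(m(r))$. By
Lemma~\ref{had}(b) in one variable and \eqref{fourier},
$$q_{j,R}(\zeta)=-\frac12\int_{|\tau|>R}\tau^{-2}\,d\mu_j+O(1/\log^2R).$$
Let the convex hull of the $M_j$ have perimeter $1$ and contain $0$, and put
$\kappa(\theta)=\max_j\re(-M_je^{-2i\theta})$. Then $\kappa''+4\kappa$ is a positive measure
on the circle, and its mass is $4\int_0^{2\pi}\kappa\,d\theta=4$ by Cauchy's perimeter
formula.

Take a smooth cutoff $0\le\chi\le1$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.
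We have $\Delta(r^{-2}\kappa)=r^{-4}(\kappa''+4\kappa)$. Apply Green's formula, after
mollifying $\kappa$ and cutting off at infinity. The terms with derivatives of $\chi$ are
$O(m(R)/R^2)$, and those from the cutoff at infinity tend to $0$. Uniformly in the $M_j$, we
obtain
\begin{align*}
\re\sum_jM_jq_{j,R}(\zeta)&\le\frac12\int\chi(r/R)\,r^{-2}\kappa(\theta)\,d\mu+O(1/\log^2R)\\
&\le\frac1\pi\int_R^\infty\max_\theta\psi(re^{i\theta}\zeta)\,\frac{dr}{r^3}+O(1/\log^2R).
\end{align*}
Now use Lemma~\ref{sharp}.
\end{proof}

The last ingredient is an inequality for closed polygons. Let $\Lambda=4-2\sqrt2$.

\begin{lem}\label{polygon}
Let $\sum b_j=0$, $p_j=b_0+\dots+b_j$, $p_{-1}=0$, and $s_j\in[-1,1]$. Put
$\Gamma=\sum_{j=0}^{N+1}s_j(|p_j|^2-|p_{j-1}|^2)$. Then
$$\Gamma\le2\|b\|_*\sum_{j=0}^{N+1}|b_j|.$$
If $s_0=-1$ and $s_{N+1}=1$, then also $\Gamma\le2\Lambda\|b\|_*\sum_{j=1}^N|b_j|$.
\end{lem}

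\begin{proof}
For the first inequality we may assume $s_j=\pm1$. Since
$p_j+p_{j-1}=\sum_i\operatorname{sgn}(j-i)b_i$,
$$\Gamma=\sum_{i,j}s_j\operatorname{sgn}(j-i)\re(\ov{b_i}b_j).$$
The terms with $s_i=s_j$ cancel in pairs. Using $\sum b_j=0$ again, we get
$$\Gamma=\re\sum_jM_jb_j,\qquad\ov{M_j}=2s_j\sum_{i<j,\ s_i\ne s_j}b_i.$$
The points $\ov{M_j}$ lie on two polygonal paths starting at $0$. One has the steps $2b_i$
with $s_i=-1$, and the other has the steps $-2b_i$ with $s_i=1$. The paths end at the same
point, so they form a closed curve of length $2\sum|b_i|$. This length bounds the perimeter
of the convex hull, which proves the first inequality.

For the second, put $D=2\|b\|_*$, $L=\sum_1^N|b_j|$, and $x=|b_0|+|b_{N+1}|$. Apply the
first inequality with $s_0$ and $s_{N+1}$ reversed. This gives
$$\Gamma\le D(L+x)-2|b_0|^2-2|b_{N+1}|^2\le DL+Dx-x^2.$$
Since $\Lambda^2=8(\Lambda-1)$ and $2D\le L+x$,
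$$Dx-x^2=(\Lambda-1)D(2D-x)-(x-\Lambda D/2)^2\le(\Lambda-1)DL.\qedhere$$
\end{proof}

We can now prove the characterization in the Main Theorem. Sharpness is the subject of the
next section.

\begin{thm}\label{main}
Let $f,g,u_1,\dots,u_N$ be as in the Main Theorem, and assume {\rm(A)} or {\rm(B)}. Then the
following are equivalent.
\begin{enumerate}
\item[(a)] $T_fT_{u_1}\cdots T_{u_N}T_{\ov g}$ is bounded on $\fta$.
\item[(b)] The symbols have the form \eqref{form}.
\item[(c)] The product is a finite linear combination of Weyl unitaries.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{easy}, (b) implies (c), which implies (a). Assume (a), so that \eqref{bound}
holds. Put $\Sigma=\Lambda\sum_1^N\sigma(u_j)$ in case (A) and
$\Sigma=\sum_0^{N+1}\sigma(u_j)$ in case (B). Since $1/(2\Lambda)=(2+\sqrt2)/8$, we have
$\Sigma<\pi/2$ in both cases.

Apply \eqref{fourier} to a component of $u_j$, with $\zeta$ in the closed unit polydisc. As
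$m(R)=o(R^2/\log R)$, it shows that $|q_{j,R}|\le(\sigma(u_j)+o(1))/\log R$ on that polydisc.
Bernstein's inequality in the variable $z_l$ then gives, for the entries of $Q_{j,R}$,
$$\sum_{l'}|Q_{j,R}^{ll'}|=\frac12\max|\partial_lq_{j,R}|\le\max|q_{j,R}|
\le\frac{\sigma(u_j)+o(1)}{\log R}.$$
Consider the finite number
$$D=\limsup_{R\to\infty}\ \log R\cdot\max_{l,l'}\|(Q^{ll'}_{j,R})_j\|_*.$$
Let $e_1,\dots,e_n$ be the standard basis. Applying Lemma~\ref{polygon} to each coordinate of
the vectors $Q_{j,R}e_l$ and adding, we get
$$G_R(e_l)\le\frac{2\Sigma D+o(1)}{\log^2R}.$$
Now $4Q^{ll'}_{j,R}=q_{j,R}(e_l+e_{l'})-q_{j,R}(e_l-e_{l'})$. So Lemma~\ref{line} and the
parallelogram law for $G_r$ give
\begin{align*}
\|(Q^{ll'}_{j,R})_j\|_*
&\le\frac1{2\pi}\int_R^\infty\big(G_r(e_l)+G_r(e_{l'})\big)\frac{dr}r+o(1/\log R)\\
&\le\frac{2\Sigma D/\pi+o(1)}{\log R}.
\end{align*}
Thus $D\le(2\Sigma/\pi)D$, and so $D=0$. By \eqref{qR}, every component has $\sigma=0$, and
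hence $\sigma(u_j)=0$ for all $j$. Lemmas~\ref{crude} and~\ref{slow} now give (b).
\end{proof}

One consequence is that Sarason's condition extends to products of any length. We write
$\widetilde\varphi(z)=\int\varphi(z+w)\,d\lambda_\alpha(w)$ for the Berezin transform.

\begin{cor}
Let $u_1,\dots,u_N$ be nonzero pluriharmonic functions with $\sum\sigma(u_j)<\pi\alpha/2$.
The following are equivalent.
\begin{enumerate}
\item[(a)] $T_{u_1}\cdots T_{u_N}$ is bounded on $\fta$.
\item[(b)] $\widetilde{|u_1|^2}\cdots\widetilde{|u_N|^2}$ is bounded on $\cn$.
\item[(c)] $u_1\cdots u_N$ is bounded on $\cn$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $f=g=1$. If (a) holds, then \eqref{form} gives $\widetilde{|u_j|^2}\le C|e^{2\ell_j}|$,
and (b) follows. Subharmonicity of $|u_j|^2$ shows that (b) implies (c).

Assume (c). The first estimate in Lemma~\ref{most}(a) gives (P). The second, with the
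standard gauge, combines with Cauchy's estimate and Lemma~\ref{most}(b) to give
$\log^+|H|=O(1+|z|)$. Lemma~\ref{had}(a) with the gauge $\sqrt r$ then shows that every
component has order at most $1$. So Lemmas~\ref{slow} and~\ref{easy} give (a).
\end{proof}

Compactness is settled as well.

\begin{cor}
Under the hypotheses of Theorem~\ref{main}, the product $T$ is never compact.
\end{cor}

\begin{proof}
If $T$ is bounded, its Berezin transform $S(\tilde z)$ is a trigonometric polynomial by
Theorem~\ref{main}(c). It is nonzero by Lemma~\ref{key}, so it does not tend to $0$ at
infinity.
\end{proof}

\section{Sharpness of the Constants}

It is enough to give examples for $n=1$ and $\alpha=1$. If the symbols are regarded as
functions of $z_1$ on $\cn$, the product is tensored with an identity operator and remains
bounded.

Fix $p\in[0,1/2)$, and for $t\ge1$ put
$$\e(t)=\frac\beta t+t^{-3/2},\qquad\beta=\frac\pi{4(1-2p^2)}.$$
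For $c>0$ define $t_1<t_2<\cdots$ by $c\int_1^{t_k}e^{2\tau}|\e'(\tau)|\,d\tau=k$, and let
$$F_c(z)=\prod_{k=1}^\infty\big(1+z^2e^{-2t_k}\big),\qquad F_{-c}(z)=F_c(iz),\qquad F_0=1.$$
Put $\kappa_+(\theta)=\frac12(\cos\varphi+\varphi\sin\varphi)$, where
$\varphi\in[-\pi,\pi]$ is congruent to $2\theta$ modulo $2\pi$, and put
$\kappa_-(\theta)=\kappa_+(\theta+\pi/2)$. These functions are Lipschitz, and
$\kappa_++\kappa_-=\frac\pi2|\sin2\theta|$.

\begin{lem}\label{lind}
Let $z=re^{i\theta}$ with $t=\log r$ large. Put $a=2\e(t)z$ and
$\Psi_\pm=\pm\e(t)\re z^2+r^2|\e'(t)|\kappa_\pm(\theta)$. Then for $c\ge0$ and all
$\zeta\in\C$,
$$\log|F_{\pm c}(z+\zeta)|\le c\big(\Psi_\pm\pm\re(a\zeta)\big)
+C\big(|\zeta|^2/t+r^2/t^3\big).$$
In particular, $\sigma(F_{\pm c})\le c\beta$.
\end{lem}

\begin{proof}
It suffices to treat $F_c$ with $c>0$. First let $\zeta=0$. The function
$\max(\log|1+z^2e^{-2\tau}|,-3t)$ has total variation $O(t)$ on $\tau\ge1$. So its sum over
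the points $t_k$ differs by $O(t)$ from its integral against
$ce^{2\tau}|\e'(\tau)|\,d\tau$. The truncation only matters where
$|1-r^2e^{-2\tau}|<r^{-3}$, and removing it changes the integral by $O(1)$. Substituting
$\tau=t+x$ and using $\int_t^\infty|\e'|=\e(t)$, we get
$$\log|F_c(z)|\le c\,\e(t)\re z^2+cr^2\int_{1-t}^\infty k(x)|\e'(t+x)|\,dx+O(t),$$
where
$$k(x)=e^{2x}\log|1+e^{i\varphi-2x}|-\mathbf 1_{x>0}\cos\varphi.$$
The function $k$ is $O(e^{-|x|})$ apart from at most a logarithmic singularity at $0$. Also
$\e'(t+x)=\e'(t)+O(|x|/t^3)$ for $|x|\le t/2$. So the integral equals
$|\e'(t)|\int_\R k+O(t^{-3})$. With $w=e^{i\varphi}$, we have
$$\int_0^Y\log(1+w/y)\,dy=w+w\log Y-w\log w+o(1)\qquad(Y\to\infty).$$
Taking $y=e^{2x}$ gives $\int_\R k=\frac12\re(w-w\log w)=\kappa_+(\theta)$. This proves the
case $\zeta=0$.

For $|\zeta|\le r/2$, apply this case at $z+\zeta$. The value of $\Psi_+$ there is
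$$\Psi_++\re(a\zeta)+O\big(|\zeta|^2/t+r|\zeta|/t^2\big),$$
and $r|\zeta|/t^2\le|\zeta|^2/t+r^2/t^3$. For $|\zeta|\ge r/2$, the terms $\Psi_+$,
$\re(a\zeta)$, and $\log^+|F_c(z+\zeta)|$ are all $O(|\zeta|^2/t)$.
\end{proof}

\begin{thm}\label{example}
Let $c=1-p$, and take $f=F_p$, $u_1=\ov{F_c}$, $u_2=F_{-c}$, and $g=F_{-p}$. Then
$T_fT_{u_1}T_{u_2}T_{\ov g}$ is a nonzero Hilbert--Schmidt operator on $F^2_1$, and
$$\sigma(u_1)+\sigma(u_2)\le\frac{\pi(1-p)}{2(1-2p^2)}.$$
\end{thm}

\begin{proof}
The bound on $\sigma$ comes from Lemma~\ref{lind}, and the operator is nonzero by
Lemma~\ref{key}. The functions $F_{\pm c}$ and $F_{\pm p}$ have real coefficients. Keep the
notation of Lemma~\ref{lind} and put $\delta=z-\ov w$. By \eqref{shift}, with shifts
$c\ov a$ in $s$ and $-ca$ in $\ov s$, the number $|S(z,w)|$ is at most
$$|F_p(z)F_{-p}(z-\delta)|\,e^{c^2|a|^2}
\int|F_c(z-\delta-c\ov a+s)F_{-c}(z+c\ov a+s)|\,d\lambda(s).$$
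Apply Lemma~\ref{lind} to the four factors. The terms linear in $s$ cancel, and
$|a|^2=O(r^2/t^2)$. Thus for large $r$,
$$\log|S|\le\Psi_++\Psi_--(1-2p)\re(a\delta)-c^2|a|^2+O\big(|\delta|^2/t+r^2/t^3\big).$$
Now $\Psi_++\Psi_-\le\frac\pi2r^2|\e'(t)|$ and $c^2-\frac12(1-2p)^2=\frac12(1-2p^2)$.
Completing the square in $\delta$, we obtain
\begin{align*}
\log|S|-\tfrac12|\delta|^2
&\le\frac\pi2r^2\Big(|\e'(t)|-\frac{\e(t)^2}\beta+O(t^{-3})\Big)
-\tfrac14|\delta+(1-2p)\ov a|^2\\
&=-\frac\pi4r^2\big(t^{-5/2}+O(t^{-3})\big)-\tfrac14|\delta+(1-2p)\ov a|^2.
\end{align*}
For bounded $z$, the function $|S|e^{-|\delta|^2/2}$ has Gaussian decay in $w$, since
$S\in\A$. So it is square integrable on $\C^2$. This says that $e^{zw}S(z,\ov w)$ with $w$
conjugated in the exponential, that is, the kernel $TK_w(z)$, lies in
$L^2(d\lambda\times d\lambda)$. Hence $T$ is Hilbert--Schmidt.
\end{proof}

Since $u_2$ has zeros, these symbols are not of the form \eqref{form}. For $p=0$ we have
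$f=g=1$, and the bound in Theorem~\ref{example} is $\pi/2$. For $p=1-1/\sqrt2$ it is
$(2+\sqrt2)\pi/8$. By Theorem~\ref{main} the bound is attained in both cases. This completes
the proof of the Main Theorem.

\section{Further Remarks}

For $0<p<\infty$ let $F^p_\alpha$ be the space of entire functions $h$ with
$he^{-\alpha|z|^2/2}\in L^p(\cn,dv)$. Its elements satisfy
$|h(z)|\le\|h\|e^{\alpha|z|^2/2}$ in the usual normalization, the normalized kernel functions
have norm one, and the Weyl operators are isometries \cite{Z}. So boundedness of $T$ on
$F^p_\alpha$ still implies \eqref{bound}, and Section 2 proves the following.

\begin{thm}
Let $0<p<\infty$ and $f,g\in F^p_\alpha$, and let $u_1,\dots,u_N$ be pluriharmonic, none of
these functions being identically zero. Under {\rm(A)} or {\rm(B)}, the product
$T_fT_{u_1}\cdots T_{u_N}T_{\ov g}$ is bounded on $F^p_\alpha$ if and only if \eqref{form}
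holds.
\end{thm}

If $u_1,\dots,u_N$ are all mixed, for instance real-valued and nonconstant, then $G_R\le0$.
Lemma~\ref{line} then gives $D=0$ at once. For such symbols the characterization holds
whenever all $\sigma(u_j)$ are finite.

For $n>1$ our constants are sharp when growth is measured on polydiscs. If $\sigma$ is
defined with Euclidean balls, the characterization holds at least for
$\sum_1^N\sigma(u_j)<\pi\alpha/4$, with arbitrary $f,g\in\fta$. To see this, take $\alpha=1$
and let $D=\limsup\log R\cdot\max_j\|P_{j,R}\|$. For $|\zeta|=1$ we have
$$G_R(\zeta)\le2\max_j\|P_{j,R}\|\sum_{j=1}^N\|Q_{j,R}\|,\qquad
|\zeta\cdot P_{j,R}\zeta|\le2\|(q_{i,R}(\zeta))_i\|_*.$$
The norm of a symmetric matrix $P$ is $\max_{|\zeta|=1}|\zeta\cdot P\zeta|$, and
Lemma~\ref{line} is uniform in such $\zeta$ by equicontinuity. Hence
$D\le\frac4\pi D\sum_1^N\sigma(u_j)$, and $D=0$. We do not know whether the constants in (A)
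and (B) remain valid for balls when $n>1$.

Above the thresholds we have no description of the bounded products, and
Theorem~\ref{example} indicates that one would have to involve the distribution of the zeros
of the symbols. It would also be of interest to treat sums of products with pluriharmonic
symbols, where different terms can cancel each other.

\begin{thebibliography}{99}

\bibitem{APR} A. Aleman, S. Pott, and M. C. Reguera, Sarason conjecture on the Bergman
space, \emph{Int. Math. Res. Not.} (2017), 4320--4349.

\bibitem{BCK} W. Bauer, B. R. Choe, and H. Koo, Commuting Toeplitz operators with
pluriharmonic symbols on the Fock space, \emph{J. Funct. Anal.} \textbf{268} (2015),
3017--3060.

\bibitem{B} F. A. Berezin, Wick and anti-Wick symbols of operators, \emph{Mat. Sb.}
\textbf{86} (1971), 578--610.

\bibitem{BYZ} H. Bommier-Hato, E. H. Youssfi, and K. Zhu, Sarason's Toeplitz product problem
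for a class of Fock spaces, \emph{Bull. Sci. Math.} \textbf{141} (2017), 408--442.

\bibitem{C} I. Casseli, On products of some Toeplitz operators on polyanalytic Fock spaces,
\emph{Czechoslovak Math. J.} \textbf{70} (2020), 369--379.

\bibitem{CPZ} H. R. Cho, J.-D. Park, and K. Zhu, Products of Toeplitz operators on the Fock
space, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 2483--2489.

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables,
\emph{Acta Math.} \textbf{129} (1972), 137--193.

\bibitem{HK} W. K. Hayman and P. B. Kennedy, \emph{Subharmonic Functions}, Vol. I, Academic
Press, London, 1976.

\bibitem{H} L. H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, Boston, 1994.

\bibitem{L} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, Amer. Math. Soc.,
Providence, 1980.

\bibitem{LQH} Y. Liu, J. Qin, and S. Huang, Finite zero products of Toeplitz operators with
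harmonic symbols, arXiv:2610.30209.

\bibitem{MYZZ} P. Ma, F. Yan, D. Zheng, and K. Zhu, Products of Hankel operators on the Fock
space, \emph{J. Funct. Anal.} \textbf{277} (2019), 2644--2663.

\bibitem{N} F. Nazarov, A counterexample to Sarason's conjecture, preprint, 1997.

\bibitem{NS} D. J. Newman and H. S. Shapiro, Certain Hilbert spaces of entire functions,
\emph{Bull. Amer. Math. Soc.} \textbf{72} (1966), 971--977.

\bibitem{Q} J. Qin, The Brown--Halmos theorems on the Fock space, arXiv:2308.16613.

\bibitem{S} D. Sarason, Products of Toeplitz operators, in \emph{Linear and Complex Analysis
Problem Book 3}, Part I, Lecture Notes in Math. \textbf{1573}, Springer, Berlin, 1994,
318--319.

\bibitem{Z} K. Zhu, \emph{Analysis on Fock Spaces}, Springer, New York, 2012.

\end{thebibliography}

\end{document}
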